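# Light scattering spectra of supercooled liquids: which spectra can occur and what they determine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized hydrodynamics expresses the light scattering spectra of a supercooled liquid through ten unknown memory kernels. Here the kernels are eliminated. Necessary and sufficient conditions are derived for the polarization-resolved spectra at one scattering angle to have the generalized hydrodynamic form. No scattering mechanism or relaxation law is assumed. All kernels compatible with given spectra are parametrized by one phase, which is free between two limits computed from the spectra. This yields optimal upper and lower bounds for the shear and longitudinal moduli, and a sum rule for the product of viscosity and compressibility.

## I. Introduction

Light scattered by a viscous liquid is modulated by sound waves and shear flow, so its spectrum probes the viscoelastic response [1]. The early theories of Leontovich and Rytov, reviewed in Ref. [2], used a few relaxing internal variables. Mountain [3] explained a central line of the polarized spectrum by a relaxing viscosity. Andersen and Pecora, and Keyes and Kivelson [4], traced the central dip of the depolarized spectrum to the coupling between orientation and flow. Dreyfus et al. [5] extended this description to supercooled liquids by means of memory functions.

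Franosch, Fuchs and Latz (FFL) [6] removed the model assumptions. From symmetry and the generalized hydrodynamics of Götze and Latz [7], they expressed the spectra through ten frequency-dependent kernels. Later work specialized to symmetric-top molecules [8] and derived Onsager inequalities that guarantee positive spectra [9]. Measured spectra have been fitted with parametrized kernels [10].

All these results lead from kernels to spectra. At one angle, ten free functions face only five independent spectra. It is therefore not evident how the general theory restricts the spectra, or what a successful fit establishes about the moduli.

Here we turn the FFL result at a given angle into an equivalence. We find four conditions, involving only the spectra, that hold if and only if suitable kernels exist. When they hold, we construct all such kernels. The compatible shear moduli lie between two explicit functions, both of which are attained. In particular, the depolarized spectra alone allow any viscosity, whereas the five spectra confine it to a finite interval.

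We assume linear response, classical equilibrium statistical mechanics, and an isotropic, optically inactive sample. The one approximation is a form of the generalized hydrodynamic postulate, stated in Section II B. It is implied by the postulate of FFL and puts no condition on the transport of heat or composition. We do not derive it. Everything that follows from it is exact.

Section II sets up the formulae and Section III derives the results. Their consequences are discussed in Section IV and related to earlier work in Section V. Section VI concludes, and four appendices contain the technical steps.

## II. General formulae

### A. Dielectric fluctuations

Let $(A|B)$ be the Kubo product per unit volume and $\mathcal L$ the Liouvillian. With the wave vector $\mathbf q$ along the $z$ axis, the dielectric tensor has the components

$$
s=\tfrac13\,\mathrm{tr}\,\epsilon,\qquad
t_0=\frac{2\epsilon_{zz}-\epsilon_{xx}-\epsilon_{yy}}{\sqrt{12}},\qquad
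t_1=\epsilon_{yz},\qquad
t_2=\frac{\epsilon_{xx}-\epsilon_{yy}}{2}. \tag{1}
$$

The remaining components, $\epsilon_{xz}$ and $\epsilon_{xy}$, are equivalent to $t_1$ and $t_2$.

Spectra are defined by $I(\omega)=\int_0^\infty dt\,\cos\omega t\,(A(t)|B)$. Five occur: $I_1$ of $t_1$, $I_2$ of $t_2$, and the matrix $I_{ss},I_{st},I_{tt}$ of the pair $(s,t_0)$. All five can be measured at one scattering angle $0<\theta<\pi$ (Appendix A). In particular,

$$
I_{VH}=\sin^2\tfrac\theta2\,I_2+\cos^2\tfrac\theta2\,I_1,\qquad
I_{HH}\big|_{\theta=\pi/2}=\tfrac14I_2+\tfrac34I_{tt}. \tag{2}
$$

To each spectrum we assign the function

$$
F(\zeta)=\frac2\pi\int_0^\infty\frac{I(\omega)\,d\omega}{\omega^2-\zeta},
\qquad \zeta\in\mathbb D=\mathbb C\setminus[0,\infty). \tag{3}
$$

Then $zF(z^2)=(A|(\mathcal L-z)^{-1}|B)$ is the Laplace transform used by FFL. For real $x$, $F(x)$ denotes the boundary value at $x+i0$. Thus $\mathrm{Im}\,F(\omega^2)=I(\omega)/\omega$.

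An $n\times n$ correlation matrix that is real and even in time gives a function of the class $\mathcal C_n$,

$$
\mathsf M(\zeta)=\int_{[0,\infty)}\frac{d\sigma(x)}{x-\zeta}, \tag{4}
$$

where $\sigma$ is a finite, real symmetric, positive semidefinite matrix measure. Such a function is *Herglotz*: it is analytic with $\mathrm{Im}\,\mathsf M\ge0$ in the upper half plane. Appendix C lists the standard facts about these functions that we use.

### B. Generalized hydrodynamics

Let $\mathbf g$ be the total momentum density, $\rho$ the mass density and $\tau$ the symmetric stress tensor. Then $(g_k|g_l)=\rho\delta_{kl}$ and $\mathcal Lg_k=q\tau_{zk}$. Let $Q$ project orthogonally to $\mathbf g$ only. From now on we absorb a factor $q/\sqrt\rho$ into $\tau$.

Since $\epsilon$ and $\tau$ are even under time reversal, they are orthogonal to $\mathbf g$. Eliminating $\mathbf g$ gives

$$
Q(\mathcal L-z)^{-1}Q=\Big[Q\mathcal LQ-z+z^{-1}\sum_k|\tau_{zk})(\tau_{zk}|\Big]^{-1}.
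$$

Write $z\,\mathsf M(z^2)$ for the matrix elements of $(Q\mathcal LQ-z)^{-1}$. Inverting the rank-three perturbation yields the exact relation

$$
\mathsf F=\mathsf M_{\epsilon\epsilon}-\mathsf M_{\epsilon\tau}\,(1+\mathsf M_{\tau\tau})^{-1}\,\mathsf M_{\tau\epsilon}, \tag{5}
$$

where the index $\tau$ runs over the three components $\tau_{zk}$.

The postulate is that *the elements of $\mathsf M$ between components of $\epsilon$ and $\tau$ do not depend on the direction of $\mathbf q$*. They may depend on its magnitude.

Decompose $\tau$ as in Eq. (1) into the pressure $p$ and components $\tau_m$. By rotational invariance, $\mathsf M$ reduces to one matrix for every pair $(t_m,\tau_m)$ and one for $(s,p)$:

$$
\mathsf T=\begin{pmatrix}T&a\\a&K\end{pmatrix},\qquad
\mathsf S=\begin{pmatrix}S&b\\b&B\end{pmatrix}. \tag{6}
$$

Their spectral measures are even in $\omega$ by time reversal. They are real because $\mathbf q$ and $-\mathbf q$ are equivalent. Hence both matrices belong to $\mathcal C_2$. We call any such pair a *medium*.

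With $\tau_{zz}=p+2\tau_0/\sqrt3$, Eq. (5) becomes

$$
\begin{gathered}
F_2=T,\qquad F_1=T-\frac{a^2}{W},\qquad F_{tt}=T-\frac{4a^2}{3W_L},\\
F_{st}=-\frac{2ab}{\sqrt3\,W_L},\qquad F_{ss}=S-\frac{b^2}{W_L},
\end{gathered} \tag{7}
$$

where

$$
W=1+K,\qquad W_L=1+B+\tfrac43K. \tag{8}
$$

The FFL spectra have this form, with compressibility and heat conduction contained in $\mathsf S$. Conversely, every medium of finite compressibility arises from FFL kernels. Both statements are shown in Appendix B.

Let $G(t)$ and $M(t)$ be the shear and longitudinal relaxation moduli, and let $\hat G(y)=\int_0^\infty e^{-yt}G(t)\,dt$. Then

$$
W(-y^2)=1+\frac{q^2\hat G(y)}{\rho y},\qquad
W_L(-y^2)=1+\frac{q^2\hat M(y)}{\rho y}. \tag{9}
$$

The shear viscosity is $\eta=\lim_{y\to0}\hat G(y)$.

### C. Phase windows

Let $A$ and $\tilde A$ be two different nonconstant Herglotz functions. For almost every real $x$, define

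$$
\chi_\pm[A,\tilde A]=\arg(A-\tilde A^*)\pm\arccos\left|\frac{A-\tilde A}{A-\tilde A^*}\right|, \tag{10}
$$

with the argument taken in $[0,\pi]$. The window $[\chi_-,\chi_+]$ lies in $[0,\pi]$. Since $|A-\tilde A^*|^2-|A-\tilde A|^2=4\,\mathrm{Im}A\,\mathrm{Im}\tilde A$, its width is

$$
\chi_+-\chi_-=2\arctan\frac{2\sqrt{\mathrm{Im}A\;\mathrm{Im}\tilde A}}{|A-\tilde A|}. \tag{11}
$$

Our main tool is the following criterion, proved in Appendix C.

**Window criterion.** *Let $U\not\equiv0$ be Herglotz. Let $m$ be analytic in the upper half plane with $m^2=(A-\tilde A)U$. Then $\begin{pmatrix}A&m\\m&U\end{pmatrix}$ is Herglotz if and only if $\chi_-\le\arg U(x)\le\chi_+$ for almost every real $x$.*

Thus, once a diagonal element and its Schur complement $\tilde A=A-m^2/U$ are known, positivity restricts only the phase of the other diagonal element.

## III. Results

We consider five spectra with $F_1,F_2\in\mathcal C_1$ and with the matrix $(F_{ss},F_{st},F_{tt})$ in $\mathcal C_2$. This says only that they are positive and have finite total intensity. We assume $F_1\not\equiv0$ and $F_{st}\not\equiv0$. For a medium, this means that neither of the couplings $a$ and $b$ vanishes identically.

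### A. Elimination of the kernels

Put $\Delta_1=F_2-F_1$ and $\Delta_0=F_2-F_{tt}$, and define

$$
r=\frac{4\Delta_1}{3\Delta_0},\qquad h=r-\frac43,\qquad
S=F_{ss}+\frac{F_{st}^2}{\Delta_0},\qquad
\tilde S=S-\frac rh\,(S-F_{ss}). \tag{12}
$$

These functions are built from the spectra alone. If the spectra come from a medium, Eq. (7) shows that this $S$ is the kernel of the same name, and that

$$
\Delta_1=\frac{a^2}{W},\qquad r=\frac{W_L}{W},\qquad h=\frac UW,\qquad
\tilde S=S-\frac{b^2}{U}, \tag{13}
$$

where $U=W_L-\frac43W=B-\frac13$. The matrices

$$
\mathsf N_T=\begin{pmatrix}T&a\\a&W\end{pmatrix},\qquad
\mathsf N_S=\begin{pmatrix}S&b\\b&U\end{pmatrix} \tag{14}
$$

differ from $\mathsf T$ and $\mathsf S$ by real constants, so they are Herglotz.

For each matrix, the spectra fix the upper diagonal element and its Schur complement. These are $(F_2,F_1)$ for $\mathsf N_T$ and $(S,\tilde S)$ for $\mathsf N_S$. The spectra also fix the ratio $h$ of the two lower diagonal elements. Only $W$ remains unknown.

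### B. Necessary conditions

The spectra of a medium have the following four properties.

**(a)** $\Delta_1\not\equiv0$, and $\Delta_1=u^2$ for a function $u$ that is analytic in $\mathbb D$ and real on the negative axis.

Indeed, $W$ has no zero in $\mathbb D$ and is positive on the negative axis. One can take $u=a/\sqrt W$.

**(b)** $\Delta_0\not\equiv0$, the function $r$ is analytic in $\mathbb D$, and $r=1+O(1/|\zeta|)$ as $\zeta\to-\infty$. In the upper half plane, $h$ takes no value in $(-\infty,0]$.

The first part follows from $r-1=(B+K/3)/W$. For the second, $a,b\not\equiv0$ implies $K,B\not\equiv0$. Hence $\arg W$ and $\arg U$ lie in $(0,\pi)$, and $\arg h=\arg U-\arg W$ lies in $(-\pi,\pi)$. We write $\vartheta(x)$ for the boundary values of the bounded harmonic function $\arg h$.

**(c)** $S\in\mathcal C_1$, and $\tilde S$ is Herglotz.

The second statement holds because $\tilde S$ is a Schur complement of $\mathsf N_S$.

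**(d)** $\varphi_-(x)\le\varphi_+(x)$ for almost every real $x$, where

$$
\begin{aligned}
\varphi_-&=\max\{\chi_-[F_2,F_1],\ \chi_-[S,\tilde S]-\vartheta\},\\
\varphi_+&=\min\{\chi_+[F_2,F_1],\ \chi_+[S,\tilde S]-\vartheta\}.
\end{aligned} \tag{15}
$$

To see this, let $\varphi(x)=\arg W(x)$, so that $\arg U(x)=\varphi+\vartheta$. The window criterion, applied to both matrices (14), gives $\varphi_-\le\varphi\le\varphi_+$.

### C. Reconstruction of the kernels

Now suppose only that five spectra satisfy (a)–(d). We construct a medium from any measurable $\varphi$ with $\varphi_-\le\varphi\le\varphi_+$.

*Auxiliary functions.* Put $v=-\sqrt3\,rF_{st}/(2u)$. Then

$$
v^2=r\,(S-F_{ss})=h\,(S-\tilde S).
$$

The first equality shows that $v$ has no pole in $\mathbb D$. It is not identically zero, is real on the negative axis, and tends to zero as $\zeta\to-\infty$.

For large negative $\zeta$ we have $\Delta_0\ge0$ and $h<0$. Therefore $\tilde S\ge S\ge F_{ss}>0$, and all three tend to zero. So $S$ and $\tilde S$ are different and nonconstant. The same holds for $F_2=F_1+u^2$ and $F_1$. Both windows in Eq. (15) are thus well defined.

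*Integrability of the phase.* On the negative axis, $F_2-F_1>0$ almost everywhere. The first window is then $\{0\}$, so $\varphi=0$ there. Condition (d) now forces $\vartheta\ge0$ on that axis. Since $h\to-1/3$, it follows that $\vartheta=\pi$ on some half line $x<-X$.

The function $i\pi-\log(3h)$ is Herglotz, with bounded imaginary part $\pi-\arg h$. It is real on this half line and is $O(1/|\zeta|)$ there. By fact (ii) of Appendix C, applied after a shift by $X$, the function $\pi-\vartheta$ is integrable. Because $0\le\varphi\le\varphi_+\le\pi-\vartheta$, so is $\varphi$.

*The kernels.* Define

$$
W(\zeta)=\exp\left[\frac1\pi\int_0^\infty\frac{\varphi(x)\,dx}{x-\zeta}\right], \tag{16}
$$

$$
T=F_2,\qquad K=W-1,\qquad a=u\sqrt W,\qquad b=v\sqrt W,\qquad B=hW+\tfrac13, \tag{17}
$$

and take $S$ from Eq. (12). By fact (iii), $K\in\mathcal C_1$ and $\arg W(x)=\varphi(x)$.

The argument of $U=hW$ is a bounded harmonic function. Its boundary values $\varphi+\vartheta$ lie in $[0,\pi]$, so $U$ is Herglotz. By (b), $B=U+\frac13$ is analytic in $\mathbb D$, real on the negative axis, and $O(1/|\zeta|)$ at $-\infty$. Hence $B\in\mathcal C_1$.

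By construction, $a^2=(F_2-F_1)W$ and $b^2=(S-\tilde S)U$, and the phases of $W$ and $U$ lie in their windows. The window criterion shows that $\mathsf N_T$ and $\mathsf N_S$ are Herglotz, and with them $\mathsf T$ and $\mathsf S$. Since $a$ and $b$ tend to zero at $-\infty$, fact (ii) gives $\mathsf T,\mathsf S\in\mathcal C_2$.

*The spectra.* Equation (8) gives $W_L=rW$. Consequently

$$
\frac{a^2}{W}=\Delta_1,\qquad
\frac{4a^2}{3W_L}=\Delta_0,\qquad
-\frac{2ab}{\sqrt3\,W_L}=F_{st},\qquad
\frac{b^2}{W_L}=S-F_{ss}.
$$

These are Eqs. (7), so the medium reproduces the given spectra.

Conversely, any medium with these spectra has a phase $\varphi$ between $\varphi_-$ and $\varphi_+$. By fact (iii), its $W$ is given by Eq. (16). Equations (7) and (13) then force Eq. (17), up to the sign of $u$. This completes the proof of our main result.

> **Theorem.** Five spectra with $F_1\not\equiv0$ and $F_{st}\not\equiv0$ are those of a medium if and only if conditions (a)–(d) hold. In that case the media producing them are given by Eqs. (16) and (17). Apart from a common sign of $a$ and $b$, they correspond one-to-one to the measurable functions $\varphi$, defined up to null sets, with $\varphi_-\le\varphi\le\varphi_+$.

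### D. Bounds on the moduli

For $\zeta=-y^2$, the integral in Eq. (16) increases with $\varphi$. Every compatible medium therefore obeys, for all $y>0$,

$$
\hat G_-(y)\le\hat G(y)\le\hat G_+(y),\qquad
\hat G_\pm(y)=\frac{\rho y}{q^2}\left\{\exp\left[\frac2\pi\int_0^\infty\frac{\omega\,\varphi_\pm(\omega^2)}{\omega^2+y^2}\,d\omega\right]-1\right\}. \tag{18}
$$

The limit $y\to\infty$ bounds the instantaneous modulus:

$$
\frac{2\rho}{\pi q^2}\int_0^\infty\omega\,\varphi_-(\omega^2)\,d\omega\;\le\;G(0)\;\le\;\frac{2\rho}{\pi q^2}\int_0^\infty\omega\,\varphi_+(\omega^2)\,d\omega<\infty. \tag{19}
$$

Bounds on $\hat M$ follow from Eq. (9) and $W_L=rW$.

These bounds cannot be improved. The media with $\varphi=\varphi_\pm$ attain them for all $y$ at once, and convex combinations of $\varphi_-$ and $\varphi_+$ attain every intermediate value.

The moduli are unique exactly when $\varphi_-=\varphi_+$ almost everywhere. They are not unique if $\mathrm{Im}\,\mathsf T$ and $\mathrm{Im}\,\mathsf S$ are both positive definite on a set of frequencies of positive measure. By Eq. (C1), $\varphi$ then lies inside both windows on that set.

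## IV. Discussion

For statements about the viscosity, we assume that the spectra come from a *regular liquid*. This means two things, with $z$ in the closed upper half plane:

- $z\mathsf T(z^2)$ is continuous at $z=0$, where its off-diagonal element is nonzero.
- $z\mathsf S(z^2)+\Sigma_0/z$ is bounded near $z=0$, for a constant matrix $\Sigma_0$ with off-diagonal element $b_0\ne0$.

Then $0<\eta<\infty$. The lower diagonal element of $\Sigma_0$ is $B_0=q^2/(\rho\kappa_T)>0$, where $\kappa_T$ is the isothermal compressibility in a one-component liquid.

### A. Depolarized spectra

Suppose only $I_1$ and $I_2$ are known, for example from VH scattering at one angle and in backscattering. Apply the reconstruction to $\mathsf N_T$ alone. It shows that the compatible $\mathsf T$ correspond to the integrable $\varphi$ in the window $\chi_\pm[F_2,F_1]$. The lower bound (18), with $\chi_-[F_2,F_1]$ in place of $\varphi_-$, remains valid and optimal.

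A liquid obeying the stress-optic rule, $t_m\propto\tau_m$, attains this bound. In that case $F_1=F_2/W$, so its phase is $\arg F_2-\arg F_1$. By Eq. (C2) with $c=0$, no compatible phase is smaller.

However, *if $I_1(0)>0$, the depolarized spectra are compatible with every viscosity between zero and infinity.* As $\omega\to0$, both the true phase and the center of the window tend to $\pi/2$. The half width tends to

$$
\arccos\frac{I_2(0)-I_1(0)}{I_2(0)+I_1(0)}>0.
$$

So there are $\varepsilon,\omega_0>0$ such that $\varphi\pm\varepsilon$ lies in the window for $0<\omega<\omega_0$. Shift $\varphi$ by $\pm\varepsilon$ on $\omega_1<\omega<\omega_0$. By Eq. (16), this multiplies $\eta$ by $(\omega_0/\omega_1)^{\pm2\varepsilon/\pi}$, and $\omega_1$ is arbitrary.

Reading $\eta$ from the width of the central dip thus needs further information, such as constancy of the kernels across the dip. A second angle also suffices if the unscaled $\mathsf T$ is independent of $q$, since $1/\Delta_1$ is then linear in $q^{-2}$.

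### B. Polarized spectra

The polarized spectra remove this freedom. In a regular liquid,

$$
z(S-\tilde S)=-\frac{b_0^2}{B_0z}+O(1)
$$

near $z=0$, while $\omega\,\mathrm{Im}S$ and $\omega\,\mathrm{Im}\tilde S$ stay bounded. By Eq. (11), the second window closes as $O(\omega)$. At high frequency, $\varphi_+$ is integrable in $x$. Hence $\int(\varphi_+-\varphi_-)\,d\omega/\omega$ converges.

Dominated convergence in Eq. (16) now shows that *the compatible viscosities fill an interval $[\eta_-,\eta_+]$ with $0<\eta_-\le\eta_+<\infty$*. Here $\eta_\pm=\lim_{y\to0}\hat G_\pm(y)$, and

$$
\ln\frac{\eta_+}{\eta_-}=\frac2\pi\int_0^\infty\big[\varphi_+(\omega^2)-\varphi_-(\omega^2)\big]\frac{d\omega}{\omega}. \tag{20}
$$

A liquid without bulk relaxation attains the upper bound. For it, $U=-B_0/x-\frac13$ is negative for $x>0$. Thus $\varphi=\pi-\vartheta$, the largest value that Eq. (15) allows.

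The remaining uncertainty is controlled by the isotropic scattering that is not due to density. Let $\sigma_1$ be the weight of the measure of $S$ on $x>0$. Define

$$
\beta^2=\lim_{\zeta\to-\infty}\zeta^2(S-F_{ss}),\qquad
\Gamma=\lim_{\zeta\to-\infty}|\zeta|\,(r-1),\qquad
\delta^2=\frac{\sigma_1\Gamma}{\beta^2}.
$$

All of these are fixed by the spectra. If $\beta\neq0$ and $\delta<1$, every compatible medium obeys

$$
(1-\delta)^2\le\frac{W(\zeta)}{W_*(\zeta)}\le(1+\delta)^2\quad(\zeta<0),\qquad
W_*=\frac{\beta^2}{\zeta^2\,r\,(S-F_{ss})}. \tag{21}
$$

To prove this, let $\sigma_b$ be the measure of $b$. Its total weight is $\beta$, with a suitable sign. Equation (17) gives $W/W_*=(\zeta b/\beta)^2$, and

$$
-\zeta b=\beta-\int\frac{x\,d\sigma_b(x)}{x-\zeta}.
$$

The total weight of $B$ is at most $\Gamma$, because $r-1=(B+K/3)/W$. By the Schwarz inequality for the positive measure of $\mathsf S$, the last integral is at most $\sqrt{\sigma_1\Gamma}$ in modulus. This gives Eq. (21).

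If the isotropic scattering is due to density alone, then $\sigma_1=0$ and $W=W_*$. One angle then determines both moduli exactly.

### C. Intensity ratios

The ratio $r$ is common to all compatible media, and it requires only linear V and H polarizers. At $\theta=\pi/2$, put $J_{VH}=I_2-I_{VH}$ and $J_{HH}=I_2-I_{HH}$. Under the FFL postulate, $I_2$ is the VH backscattering spectrum. Equations (2), (9) and (13) give

$$
\frac{\rho y+q^2\hat M(y)}{\rho y+q^2\hat G(y)}
=\frac{2\int_0^\infty J_{VH}\,(\omega^2+y^2)^{-1}d\omega}{\int_0^\infty J_{HH}\,(\omega^2+y^2)^{-1}d\omega}\;\ge\;1. \tag{22}
$$

Both integrals are nonnegative for every $y$, since they are proportional to $a^2/W$ and $a^2/W_L$.

In a regular liquid, $y\hat M\to1/\kappa_T$ and $\hat G\to\eta$ as $y\to0$. Also $y\int_0^\infty J_{VH}(\omega^2+y^2)^{-1}d\omega\to\frac\pi2J_{VH}(0)$. Equation (22) therefore yields the sum rule

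$$
\eta\,\kappa_T=\frac{1}{\pi J_{VH}(0)}\,\lim_{y\to0}\int_0^\infty\frac{J_{HH}(\omega)}{\omega^2+y^2}\,d\omega. \tag{23}
$$

It holds for any relaxation time and any scattering mechanism, and it needs no absolute intensity calibration. An independent value of $\kappa_T$ thus selects one viscosity from $[\eta_-,\eta_+]$.

### D. Finite accuracy and bandwidth

For $\omega$ far above the Brillouin frequency, $\Delta_1$ and $\Delta_0$ are small. They can then be comparable to the corrections that the postulate neglects. The high-frequency parts of (a)–(d), and the constants in Eq. (21), are therefore exact properties of the theory but are not suitable for direct tests.

The bounds (18) can be used without this range. Suppose the windows are known only for $\omega<\Omega$, and that $G(0)\le G_{\max}$. Cut the integral in Eq. (16) at $x=\Omega^2$. Since $\pi^{-1}\int\varphi\,dx=q^2G(0)/\rho$, the omitted part of $\ln W(-y^2)$ lies between $0$ and $q^2G_{\max}/(\rho\Omega^2)$.

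Errors in the five complex values $F(\omega^2)$, including those of the Kramers–Kronig transform, can be handled frequency by frequency. One takes the smallest $\varphi_-$ and the largest $\varphi_+$ allowed by the errors. By monotonicity, the bounds remain valid.

## V. Comparison with earlier approaches

Equation (7) is a rearrangement of the FFL result, and formulae like Eq. (5) are familiar for stress correlations [11]. The new results are the theorem and its consequences, Eqs. (18)–(23). To our knowledge, neither a characterization of the possible spectra nor optimal bounds on the moduli have been given before.

The closest earlier result is that of Franosch, Latz and Pick [9]. For a model with four kernels and no temperature fluctuations, they derived positivity inequalities on the kernels and proved that these imply positive spectra. They also remarked that the frequency dependence of the kernels usually cannot be extracted directly from experiment.

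Our conditions concern the spectra themselves. They are sufficient as well as necessary, and they include thermal effects and arbitrary scattering mechanisms. The model of Refs. [8,9] has $\sigma_1=0$, so Eq. (21) inverts it exactly. More generally, every admissible fit that reproduces the five spectra must lie within the bounds (18).

The mathematical ingredients are classical. Equation (16) is the exponential representation of Aronszajn and Donoghue [12], closely related to Bode's gain–phase relation [13]. The functions $F_2$ and $F_1$ describe one system under two mechanical loads. In this respect the problem resembles Borg's two-spectra problem and its treatment by phase functions [14].

## VI. Conclusion

At a given scattering angle, the content of generalized hydrodynamics for light scattering is exactly conditions (a)–(d). The information missing from the spectra is one phase, confined to the window (15), together with the way $\mathsf S$ splits into thermal and structural parts. This gives optimal bounds on the moduli, a criterion for their uniqueness, and the sum rule (23).

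Optimality refers to all kernels allowed by positivity, isotropy and time reversal. Each of these is realized by a local, energy-conserving field model (Appendix D). We do not claim that each is realized by a molecular potential, and specific molecular information may narrow the bounds.

## Appendix A: Scattering geometries

Let the scattering plane be the $xz$ plane, and write $\mu=\sin(\theta/2)$ and $\nu=\cos(\theta/2)$. The standard amplitudes [1,6] are

$$
\begin{aligned}
\epsilon_{VH}&=\mu\epsilon_{xy}-\nu t_1, &
\epsilon_{VV}&=s-\frac{t_0}{\sqrt3}-t_2,\\
\epsilon_{HV}&=\mu\epsilon_{xy}+\nu t_1, &
\epsilon_{HH}&=(\mu^2-\nu^2)s-\frac{\mu^2+2\nu^2}{\sqrt3}\,t_0+\mu^2t_2.
\end{aligned}
$$

Linear and circular polarizers determine all auto- and cross-spectra of these four amplitudes. This is the usual Mueller matrix measurement [15].

The auto- and cross-spectra of $\epsilon_{VH}$ and $\epsilon_{HV}$ are $\mu^2I_2\pm\nu^2I_1$, which gives $I_1$ and $I_2$. The contribution of $t_2$ can then be subtracted from the spectral matrix of $(\epsilon_{VV},\epsilon_{HH})$. The remaining linear map from $(s,t_0)$ has determinant $-\sqrt3\,\nu^2\ne0$. This gives $I_{ss}$, $I_{st}$ and $I_{tt}$.

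## Appendix B: The ten kernels

In this appendix the stress is not rescaled. The FFL resolvent $R'(z)$ is built with a projector $Q'$ that also removes the density $n$ and the kinetic temperature $\Theta$.

Let $e=e^K+e^P$ be the energy density, split into kinetic and potential parts. Let $j_e$ be its longitudinal current, and let $Q_n$ project orthogonally to $n$. For $X\in\{s,p\}$, put

$$
\begin{aligned}
\xi_X&=(X|Q_ne)+z(X|R'|e^P),\\
E&=z(e|Q_ne)+z^2(e^P|R'|e^P)+q^2(j_e|R'|j_e).
\end{aligned}
$$

Up to constant factors, $\xi_s$, $\xi_p$ and $E$ are the FFL functions $\xi$, $\beta$ and $zc_V+q^2\lambda$. Let $z\mathsf T(z^2)$ be the matrix of $R'$ for $(t_0,\tau_0)$, and set

$$
z\mathsf S_{XX'}(z^2)=(X|R'|X')-\frac{(X|n)(n|X')}{z\,(n|n)}-\frac{\xi_X\xi_{X'}}{E}. \tag{B1}
$$

Write $Z=\rho zW_L/q^2$ and $\bar n$ for the mean density, and measure $\Theta$ in units of the mean temperature. The correlators in Appendix C of Ref. [6] can then be written as

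$$
C_{nn}=-\frac{(n|n)}{z}-\frac{\bar n^2}{z^2Z},\qquad
C_{n\Theta}=-\frac{\bar n\,\xi_p}{zEZ},\qquad
C_{\Theta\Theta}=-\frac1E-\frac{\xi_p^2}{E^2Z}.
$$

Inserting these into the FFL spectra and completing the square gives Eq. (7), combined with the amplitudes of Appendix A.

To check that $\mathsf S\in\mathcal C_2$, put $Y=Q'\mathcal LQ'e^P$. The identity $zR'=R'\mathcal LQ'-Q'$ gives

$$
\begin{aligned}
\xi_X&=(X|Q_ne^K)+(X|R'|Y),\\
E&=z(e^K|Q_ne^K)+(Y|R'|Y)+q^2(j_e|R'|j_e).
\end{aligned}
$$

Consider the $3\times3$ matrix with blocks $(X|R'|X')$, $\xi_X$ and $E$. It is the sum of a resolvent matrix, a real symmetric constant and a Herglotz diagonal term. It is therefore Herglotz in $z$, and so is its Schur complement with respect to $E$.

Hence the right side of Eq. (B1) is Herglotz in $z$. It is also symmetric, odd in $z$, and $O(1/|z|)$ along the imaginary axis. This means that $\mathsf S\in\mathcal C_2$.

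Conversely, take a medium whose $\mathsf S$ has an atom at $x=0$ with elements $s_0,b_0$ and $B_0>0$. Assign the rank-one part with elements $b_0^2/B_0,\ b_0,\ B_0$ to the density term of Eq. (B1). Assign the positive remainder of $\mathsf S$ to $(X|R'|X')$, and put $\xi_X=0$. This gives FFL kernels with the same spectra.

The case $B_0=0$ is the limit of infinite compressibility. It does not occur for the spectra of a regular liquid: there, both $y\,r(-y^2)$ and $y\,W(-y^2)$ have positive limits as $y\to0$ for every compatible medium.

## Appendix C: The window criterion

We use three standard facts [12,16].

(i) The argument of a nonzero Herglotz function is harmonic with values in $[0,\pi]$, and it is the Poisson integral of its boundary values. A nonconstant Herglotz function has positive imaginary part. A difference of Herglotz functions that is not identically zero has finite, nonzero boundary values almost everywhere.

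(ii) A function belongs to $\mathcal C_1$ if and only if it is Herglotz, analytic in $\mathbb D$, real on the negative axis, and $O(1/|\zeta|)$ at $-\infty$. If its imaginary part is bounded, its measure is $\pi^{-1}\mathrm{Im}f(x)\,dx$. A symmetric $2\times2$ Herglotz matrix belongs to $\mathcal C_2$ if its diagonal elements belong to $\mathcal C_1$ and its off-diagonal element tends to zero at $-\infty$. These statements follow from the Nevanlinna representation.

(iii) $W-1\in\mathcal C_1$ if and only if $W$ has the form (16) with $\varphi$ integrable and $0\le\varphi\le\pi$. Then $\varphi=\arg W(x)$, and $\pi^{-1}\int\varphi\,dx$ is the total weight of $W-1$. This is (ii) applied to $\log W$.

*Necessity.* Let $\mathsf N$ be the matrix in the criterion. At a boundary point, put $\chi=\arg U$ and $\chi_0=\arg(A-\tilde A^*)$. Using $2(\mathrm{Im}\,m)^2=|m^2|-\mathrm{Re}\,m^2$, one finds

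$$
2\det\mathrm{Im}\,\mathsf N=|U|\,\Big\{|A-\tilde A^*|\cos(\chi-\chi_0)-|A-\tilde A|\Big\}. \tag{C1}
$$

The diagonal elements of $\mathrm{Im}\,\mathsf N$ are nonnegative, and $|\chi-\chi_0|\le\pi$. Therefore $\mathrm{Im}\,\mathsf N(x)\ge0$ holds exactly when $\chi_-\le\chi\le\chi_+$. This proves necessity. The brace in Eq. (C1) is nonpositive at $\chi=0$ and $\chi=\pi$, so the window lies in $[0,\pi]$.

*Sufficiency.* We must pass from the boundary to the interior. For real $c$, define

$$
\Sigma_c=U-\frac{m^2}{A-c}=U\,\frac{\tilde A-c}{A-c},\qquad
w=\Big(-\frac{m}{A-c},\,1\Big)^{\mathsf T}.
$$

Direct multiplication gives $\mathrm{Im}\,\Sigma_c=w^\dagger(\mathrm{Im}\,\mathsf N)\,w$. The argument of $\Sigma_c$ is the bounded harmonic function

$$
\psi_c=\arg U+\arg(\tilde A-c)-\arg(A-c)\in[-\pi,2\pi].
$$

If the window condition holds, then $\sin\psi_c\ge0$ at almost every boundary point. This leaves $\psi_c\in[0,\pi]$, $\psi_c=-\pi$ or $\psi_c=2\pi$.

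In the last two cases, $A$, $\tilde A$ and $U$ are real and $m^2<0$. That contradicts $\mathrm{Im}\,\mathsf N(x)\ge0$. Hence

$$
0\le\psi_c\le\pi \tag{C2}
$$

almost everywhere on the boundary. By (i), it then holds throughout the upper half plane, for every real $c$.

Finally, fix a point of the upper half plane, where $\mathrm{Im}A>0$. If $\mathrm{Im}\,m=0$, then $\mathrm{Im}\,\mathsf N$ is diagonal and nonnegative. Otherwise put $w_1=-\mathrm{Im}\,m/\mathrm{Im}A$ and $c=A+m/w_1$. This $c$ is real, and $w=(w_1,1)^{\mathsf T}$. Equation (C2) gives

$$
0\le\mathrm{Im}\,\Sigma_c=\mathrm{Im}\,U-\frac{(\mathrm{Im}\,m)^2}{\mathrm{Im}A}.
$$

Thus $\mathrm{Im}\,\mathsf N\ge0$, which proves sufficiency.

## Appendix D: A realization of every medium

We use the standard oscillator representation of a passive response [17]. For each of $\mathsf T$ and $\mathsf S$, with unscaled stress, factor the measure as $d\sigma=\Lambda\Lambda^{\mathsf T}d\lambda$. Here $\lambda=\mathrm{tr}\,\sigma$, and $\Lambda(x)$ is a real $2\times2$ matrix.

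Let $\alpha$ label the one scalar and five traceless components of a symmetric tensor. For each $\alpha$, introduce fields $X_\alpha(x,\mathbf r)$ and $Y_\alpha(x,\mathbf r)$ with values in $\mathbb R^2$, and put $(\epsilon_\alpha,\tau_\alpha)^{\mathsf T}=\int\Lambda X_\alpha\,d\lambda$. For the velocity field $\mathbf v$, define the strain rates $d_\alpha$ by $\tau:\nabla\mathbf v=\sum_\alpha\tau_\alpha d_\alpha$. Consider the equations

$$
\dot X_\alpha=\sqrt x\,Y_\alpha-\Lambda^{\mathsf T}\begin{pmatrix}0\\d_\alpha\end{pmatrix},\qquad
\dot Y_\alpha=-\sqrt x\,X_\alpha,\qquad
\rho\dot{\mathbf v}=-\nabla\cdot\tau.
$$

They are local, isotropic and reversible. They conserve momentum and the energy

$$
\frac12\int d^3r\,\Big[\rho\mathbf v^2+\sum_\alpha\int(X_\alpha^2+Y_\alpha^2)\,d\lambda\Big].
$$

Take the Gaussian Gibbs state and project out $\mathbf v$. The correlation matrix of $(\epsilon_\alpha,\tau_\alpha)$ is then $\int\cos(\sqrt x\,t)\,d\sigma(x)$. Equation (7) therefore holds exactly, with the prescribed kernels.
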